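# NNLO massive corrections to Bhabha scattering on top of narrow resonances and precision of the luminosity measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the next-to-next-to-leading order (NNLO) massive corrections to Bhabha scattering to energies on top of a narrow resonance, where the fixed-order calculation fails. For infrared-safe event selections with a resolution much coarser than the width and the beam spread, the cross section reduces to one complex line shape and three coefficients that do not depend on the resonance. The resonance insertions, soft photons, soft pairs and beam spread are resummed. The virtual plus soft coefficients are given explicitly, including their $O(\alpha^2)$ leptonic and hadronic terms. We then show that a charge-odd combination of two angular windows cancels the resonance, except for one calculable phase term. With lowest-order coefficients, the resonance contribution falls from up to 90% of the continuum to less than 0.09% at the $J/\psi$, and it is less than 0.03% at the $\psi(2S)$.

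## 1. INTRODUCTION

Meson factories normalise their data to large-angle Bhabha scattering, with a theoretical accuracy close to one per mille [1]. Carloni Calame et al. [2] computed the NNLO leptonic and hadronic corrections for realistic event selections and used them to test the generator BabaYaga@NLO [3]. Their accuracy estimate excludes data taken on top of the $J/\psi$ and $\psi(2S)$. There the fixed-order expansion breaks down: at 3.686 GeV the irreducible narrow-resonance term is $-62.5$ nb, against a Born cross section of $121.5$ nb [4]. Refs. [2,4] left open the treatment of the finite width, the beam spread and the next perturbative order.

Several parts of this problem have a long history. Soft photons near a resonance were resummed in [5,6] and folded with the beam spread in [7]. Initial-state pairs were added with logarithmic accuracy in [8]. The resulting formulae for $e^+e^-\to e^+e^-$ [9,10] multiply the Born angular distributions by an initial-state radiator, and KEDR uses these distributions to separate resonance and continuum [9]. The suppression of initial–final interference in inclusive observables is known from [11]. Photonic interference is resummed in coherent exponentiation [12], recently automated with one-loop virtual corrections [13]. Non-factorisable virtual corrections are studied in [14]. To our knowledge, none of these works gives the NNLO massive corrections to the Bhabha cross section on a resonance.

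Here we obtain *i)* a factorisation formula for general cuts, which includes pairs and defines the resonance–continuum interference in terms of on-shell amplitudes; *ii)* its explicit $O(\alpha^2)$ massive virtual and soft terms; and *iii)* a luminosity observable almost free of the resonance. In the counting of [2] the resonance is itself a vacuum polarisation insertion, so the terms in *ii)* start at N$^3$LO.

## 2. THE NNLO LEPTONIC AND HADRONIC CORRECTIONS ON A RESONANCE

As in [2], we work in QED with hadrons entering through the photon propagator. We write $s=W^2=4E^2$ and $L=\ln(s/m^2)$, with $m$ the electron mass, and drop terms of order $m^2/s$. A photon mass $\mu$ regulates infrared divergences. The dressed propagator is

$$
\frac{1}{q^2[1-\Pi(q^2)]}=\frac1{q^2}+\int\frac{d\lambda^2\,\rho(\lambda^2)}{q^2-\lambda^2+i0},\qquad
\rho=\frac{\alpha}{3\pi}\frac{R(\lambda^2)}{\lambda^2|1-\Pi|^2},\tag{1}
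$$

where $R$ includes leptons and hadrons. Near the resonance,

$$
\frac1{1-\Pi(s)}=d(s)+\frac{\kappa}{\delta},\qquad \delta=W-M+\frac{i\Gamma}{2},\tag{2}
$$

with $d(s)$ smooth. For spacelike arguments we set $d(t)=1/[1-\Pi(t)]$. The residue $\kappa$ is complex and equals $3\Gamma_{ee}/2\alpha$ up to relative corrections of order $\alpha$. A fixed-order calculation expands in $\kappa/\delta$, whose modulus reaches 25 at the $J/\psi$. We make no such expansion.

### 2.1. Exact calculation at leading power

Let $w(f)$ be an infrared-safe weight on final states $f$, which may take either sign. Let $\Delta$ be its resolution: radiation of energy $\omega\ll\Delta$ changes weighted integrals by a relative amount $O(\omega/\Delta)$. With $\sigma_E$ the spread of the collision energy, we assume

$$
\omega_0\equiv\max(\Gamma,\sigma_E,|W-M|,|\kappa|,m)\ll\Delta .
$$

On the charmonium peaks $\omega_0$ is about 1 MeV, while luminosity cuts have $\Delta$ of order 100 MeV or more.

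Three non-resonant quantities are needed:

*i)* $\mathcal A(f)$, the complete amplitude with the pole (2) removed from the $s$-channel propagators;

*ii)* $\mathcal D(f)$, the amplitude for $e^+e^-\to\gamma^*\to f$ with a tree-level production vertex, the propagator $1/s$ and all corrections on the final-state side;

*iii)* $F$, the Dirac form factor of the electron at $q^2=s$.

Our main result is

$$
\boxed{\;\sigma[w]=N[w]+2\,\mathrm{Re}\big(\kappa\,\Phi\,C[w]\big)-\frac{2|\kappa|^2}{\Gamma}\,\mathrm{Im}\,\Phi\;D[w]\;}\tag{3}
$$

up to corrections suppressed by $\omega_0/\Delta$. The coefficients are

$$
N[w]=\int\! df\,w\,|\mathcal A|^2,\qquad
C[w]=\frac1{F^*}\int\! df\,w\,\mathcal D\,\mathcal A^*,\qquad
D[w]=\int\! df\,w\,|\mathcal D|^2,\tag{4}
$$

where $df$ includes flux, phase space and spin sums. The line shape is the same for every selection:

$$
\Phi=-i\int_0^\infty\! d\tau\;e^{i\delta\tau}\,\Theta(\tau)\,|F|^2e^{B(i\tau)} .\tag{5}
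$$

Here $\Theta(\tau)=\langle e^{i(W'-W)\tau}\rangle$ is the average over the distribution of the collision energy $W'$, and $B$ is defined in Eq. (6).

The derivation uses the standard eikonal factorisation of soft radiation [15]. Choose $\omega_c$ with $\omega_0\ll\omega_c\ll\Delta$. Call a quantum of the field (1) soft if its energy is below $\omega_c$; it may be a photon or a photon converted into a pair. Let $h$ denote all the other final particles. With $p_1,p_2$ the incoming electron and positron, soft quanta couple to

$$
J_I=\frac{p_2}{p_2\cdot k}-\frac{p_1}{p_1\cdot k},\qquad J_F=\sum_{j\in h}Q_j\frac{p_j}{p_j\cdot k},
$$

where $Q_j$ is in units of the electron charge. For $k^2=\lambda^2$ and $\omega=k^0$, define

$$
\{B,X,B_F\}(z)=-e^2\!\int\! d\lambda^2\big[\delta(\lambda^2-\mu^2)+\rho\big]\!\int\!\frac{d^3k\;e^{-z\omega}}{(2\pi)^3\,2\omega}\,\{J_I^2,\;J_I\!\cdot\! J_F,\;J_F^2\}.\tag{6}
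$$

A superscript $c$ will restrict the integral to $\omega<\omega_c$. Emission from these classical currents exponentiates with the propagator (1). By Furry's theorem, the first correction to this statement is the four-photon fermion loop, of order $\alpha^4$. The exponential of the $\rho$ term is understood as a series in $\alpha$.

**Resonant amplitude.** If the initial legs lose an energy $\omega_I$, the pole becomes

$$
\frac{\kappa}{\delta-\omega_I}=-i\kappa\int_0^\infty d\tau\,e^{i\delta\tau}e^{-i\omega_I\tau}.\tag{7}
$$

Here $\tau$ is the lifetime of the resonance, as in the time picture of [6,11]. A hard quantum, real or virtual, that removes energy from the initial legs takes the pole off shell and costs a power of $\omega_0$. Thus at leading power $h$ is produced by $\mathcal D(h)$, and the corrections to the production vertex sum to $F$. The neutral resonance does not radiate, so a real soft quantum is emitted by the current $J_Ie^{-i\omega\tau}+J_F$.

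A virtual quantum that connects production and decay leaves an initial leg at a time below $0$ and reaches a final leg at a time above $\tau$. Its time ordering is fixed, and its Feynman propagator equals the on-shell Wightman function. This holds for each $\lambda$, and hence for pairs as well as photons. Such exchanges therefore sum to $e^{-X(i\tau)}$. Without real soft quanta, the resonant amplitude is

$$
-i\kappa F\,\mathcal D(h)\int_0^\infty d\tau\;e^{i\delta\tau}\,e^{-X(i\tau)} .\tag{8}
$$

**Sum over real quanta.** The weight does not resolve the soft quanta. For an amplitude with lifetime $\tau$ and a conjugate amplitude with lifetime $\tau'$, their sum gives

$$
\exp\big[B^c(i\tau-i\tau')+X^c(i\tau)+X^c(-i\tau')+B_F^c(0)\big].\tag{9}
$$

The prompt amplitude $\mathcal A$ corresponds to zero lifetime and already contains its virtual corrections. Setting $\tau=\tau'=0$ gives $N[w]$.

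The resonant terms are dominated by $\tau,\tau',|\tau-\tau'|\gtrsim1/\omega_0$. For such times the part of Eq. (6) with $\omega>\omega_c$ oscillates and is $O(\omega_0/\omega_c)$, up to logarithms. The superscript $c$ can then be dropped wherever the argument is non-zero, and the real term $X(i\tau)$ cancels the virtual one in Eq. (8).

In the interference term, $\tau'=0$, what remains is

$$
-i\kappa\int_0^\infty d\tau\,e^{i\delta\tau}\,Fe^{B(i\tau)}\;\times\;\mathcal D(h)\,\mathcal A^*(h)\,e^{X^c(0)+B_F^c(0)} .
$$

The second factor is exactly the sum of $\mathcal D\mathcal A^*$ over soft quanta, since $\mathcal D$ radiates through $J_F$ and $\mathcal A$ through $J_I+J_F$. Writing $F=|F|^2/F^*$ and averaging over the beam energy gives $\kappa\Phi C[w]$.

In the square of Eq. (8) both $X$ terms cancel, leaving

$$
|\kappa|^2D[w]\int_0^\infty\! d\tau\, d\tau'\,e^{i(W-M)T-\Gamma(\tau+\tau')/2}\,\Theta(T)\,|F|^2e^{B(iT)},\qquad T=\tau-\tau' .
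$$

The integral over $\min(\tau,\tau')$ gives $1/\Gamma$. The regions $T>0$ and $T<0$ are complex conjugates and add up to $2\,\mathrm{Re}(i\Phi)=-2\,\mathrm{Im}\,\Phi$. This completes the derivation of Eq. (3), in which $\omega_c$ no longer appears.

Each factor in Eq. (3) is infrared finite. In $C[w]$, the divergences of $\mathcal D$, $\mathcal A^*$, $1/F^*$ and the real radiation add up to

$$
-\tfrac12B_F-\tfrac12(B+2X+B_F)+\tfrac12B+(X+B_F)=0 .
$$

The final-state Coulomb phase of $\mathcal A^*$ cancels against $\mathcal D$, and the initial-state one against $F^*$.

The neglected terms can be displayed for the weight $e^{-\nu E_{\rm rad}}$, where $E_{\rm rad}$ is the radiated energy and $\nu E\gg1$. No separator is then needed, and each $B^c(z)$ or $X^c(z)$ in Eq. (9) becomes $B(z+\nu)$ or $X(z+\nu)$. For photons, the terms dropped from the exponent are $\ln(1+\nu/z)$, with $z=i\tau,\,-i\tau',\,iT$, multiplied by coefficients of order $\alpha$ or $\alpha L$. They vanish linearly with $\nu\sim1/\Delta$.

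### 2.2. Real photons and pairs

We now take $h=e^+e^-$, for which $B_F=B$. Let $c=\cos\theta$, $\chi=-t/s=(1-c)/2$ and $\bar\chi=1-\chi$, and define

$$
\Lambda_n=\mathrm{Li}_n(-u/t)-\mathrm{Li}_n(-t/u),\qquad \Lambda_1=\ln(t/u).
$$

We split $B=B_\gamma+B_\rho$ and $X=X_\gamma+X_\rho$. With $\ell_\mu=2\ln[2/(e^{\gamma_E}\mu z)]$, the photonic parts are the usual soft factors,

$$
B_\gamma=\frac\alpha\pi\Big[(L-1)\ell_\mu-\frac{L^2}2+L-\frac{\pi^2}3\Big],\qquad
X_\gamma=\frac\alpha\pi\big[\Lambda_1\ell_\mu-\Lambda_2\big].\tag{10}
$$

For pairs the mass dependence must be kept, because $\sigma_E$ is close to the threshold $2m$. The external directions can nevertheless be taken lightlike, with an error $m^2\omega^2/(E^2\lambda^2)\le\omega^2/4E^2$. For two directions $n=(1,\hat n)$ and $n'=(1,\hat n')$ with $n\cdot n'=2\chi$, consider

$$
K(\chi)=e^2\!\int\!\frac{d^3k\;e^{-z\omega}}{(2\pi)^3\,2\omega}\frac{n\cdot n'}{(n\cdot k)(n'\cdot k)} .
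$$

We write each denominator as $\int_0^\infty dy\,e^{-y\,n\cdot k}$. The $k$ integral is then the Wightman function $\lambda K_1(\lambda r)/(4\pi^2r)$, with $r^2=z^2+2z(y+y')+4\chi yy'$. Since $\lambda K_1(\lambda r)/r=-2\,\partial K_0(\lambda r)/\partial r^2$, the $y'$ integral is immediate. The substitution $z^2+2zy=z^2/v$ gives

$$
K(\chi)=\frac\alpha\pi\int_0^1\frac{dv}{v}\,\frac{K_0(\lambda z/\sqrt v)}{1+v\bar\chi/\chi},\tag{11}
$$

$$
B_\rho=2\!\int\! d\lambda^2\rho\,K(1),\qquad X_\rho=2\!\int\! d\lambda^2\rho\,\big[K(\chi)-K(\bar\chi)\big].\tag{12}
$$

These expressions hold for any lepton and for the sum over all hadronic states.

For electrons at lowest order, $R_e=(1+2m^2/\lambda^2)\sqrt{1-4m^2/\lambda^2}$. We insert

$$
K_0(y)=\frac12\int\!\frac{da}{2\pi i}\,\Gamma(a)^2\Big(\frac y2\Big)^{-2a},\qquad
\int\!\frac{d\lambda^2}{\lambda^2}\Big(\frac{m^2}{\lambda^2}\Big)^{a}R_e=\frac{6\,\Gamma(a+2)^2}{a\,\Gamma(2a+4)},
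$$

and obtain

$$
\{B_e,X_e\}=\Big(\frac\alpha\pi\Big)^2\!\int\!\frac{da}{2\pi i}\,\mathcal N(a)\Big(\frac{mz}2\Big)^{-2a}\Big\{\frac1a,\;\int_0^1\!dv\Big[\frac{v^{a-1}}{1+vu/t}-\frac{v^{a-1}}{1+vt/u}\Big]\Big\},\tag{13}
$$

where $\mathcal N(a)=2\Gamma(a)^2\Gamma(a+2)^2/[a\,\Gamma(2a+4)]$. On the contour $\mathrm{Re}\,a=1/4$ the integral converges absolutely for $|\arg z|\le\pi/2$.

For $|mz|\ll1$ only the pole at $a=0$ matters. There the $v$ integral is $\Lambda_1-a\Lambda_2+a^2\Lambda_3+\dots$, and

$$
\mathcal N(a)=\frac{e^{-2\gamma_Ea}}{3a^3}\Big[1-\frac53a+\frac{28}9a^2+\Big(\frac43\zeta_3-\frac{164}{27}\Big)a^3+\dots\Big].
$$

With $\ell=2\ln[2/(e^{\gamma_E}mz)]$, this gives

$$
B_e=\frac{\alpha^2}{3\pi^2}\Big[\frac{\ell^3}6-\frac56\ell^2+\frac{28}9\ell-\frac{164}{27}+\frac43\zeta_3\Big],\tag{14}
$$

$$
X_e=\frac{\alpha^2}{3\pi^2}\Big[\Lambda_1\Big(\frac{\ell^2}2-\frac53\ell+\frac{28}9\Big)-\Lambda_2\Big(\ell-\frac53\Big)+\Lambda_3\Big].\tag{15}
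$$

A sharp cut $E_{\rm rad}<\Delta$ follows by Laplace inversion, $z^{-\eta}\to\Delta^\eta/\Gamma(1+\eta)$. Equation (14) then reproduces the known soft-pair correction [16]. Soft pairs in large-angle Bhabha scattering were computed with logarithmic accuracy in [17].

### 2.3. The line shape

We need the known one-loop and fermion-loop form factors [16,18]. With $L_q=\ln(-q^2/m^2)$, they are

$$
F_\gamma=\frac{\alpha}{2\pi}\Big[(1-L_q)\ln\frac{m^2}{\mu^2}-\frac{L_q^2}2+\frac32L_q-2+\frac{\pi^2}6\Big],
$$

$$
F_\rho=F_e+\frac\alpha\pi\int d\lambda^2\,\rho_{\mu,\tau,\rm had}(\lambda^2)\,V(-q^2/\lambda^2),
$$

$$
F_e=\Big(\frac\alpha\pi\Big)^2\Big[-\frac{L_q^3}{36}+\frac{19}{72}L_q^2-\Big(\frac{265}{216}+\frac{\pi^2}{36}\Big)L_q+\frac{383}{108}-\frac{\pi^2}{24}\Big],
$$

$$
V(y)=-\frac78+\frac1{2y}+\Big(\frac34-\frac1{2y}\Big)\ln y-\frac12\Big(1-\frac1y\Big)^2\big[\zeta_2-\mathrm{Li}_2(1-y)\big].
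$$

Photons contribute $H\,(e^{\gamma_E}Ez)^{-\beta}$ to $|F|^2e^{B(z)}$, where

$$
\beta=\frac{2\alpha}\pi(L-1),\qquad H=1+\frac\alpha\pi\Big(\frac32L-2+\frac{\pi^2}3\Big)+O(\alpha^2).
$$

In $B_\rho(i\tau)$ only electrons matter at leading power. For a Gaussian spread, $\Theta=e^{-\sigma_E^2\tau^2/2}$, inserting Eq. (13) into Eq. (5) gives, to first order in the pairs,

$$
\Phi=H\,(1+2\,\mathrm{Re}F_\rho)\Big[\phi(\beta)+\Big(\frac\alpha\pi\Big)^2\!\int\!\frac{da}{2\pi i}\frac{\mathcal N(a)}a\Big(\frac{2e^{\gamma_E}E}m\Big)^{2a}\phi(\beta+2a)\Big],\tag{16}
$$

$$
\phi(\eta)=-\frac{i\,\Gamma(1-\eta)}{\sigma_E}\Big(\frac{\sigma_E}{i\,e^{\gamma_E}E}\Big)^{\eta}e^{-\delta^2/4\sigma_E^2}\;\mathsf D_{\eta-1}\Big(\!-\frac{i\delta}{\sigma_E}\Big),
$$

with $\mathsf D$ the parabolic cylinder function. The term $\phi(\beta)$ is the classical photonic line shape [5,7].

BabaYaga@NLO omits irreducible virtual corrections and real pairs together, so that their $L^3$ terms do not become unbalanced [2]. This argument fails at the production vertex of a narrow resonance. The real pairs in Eq. (16) depend on $m\tau\sim1$ and have no large logarithm. The virtual term $2\,\mathrm{Re}F_e$ is therefore uncompensated, as it is in the radiator of [8]. It equals $-0.84$ per mille at the $J/\psi$ and $-0.91$ per mille at the $\psi(2S)$, and it multiplies both resonant terms in Eq. (3).

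### 2.4. The virtual plus soft coefficients

The Born helicity amplitudes are $\mathcal A_1=u/s+u/t$, $\mathcal A_2=t/s$ and $\mathcal A_3=s/t$. Their $s$-channel parts are $S_1=u/s$, $S_2=t/s$ and $S_3=0$. For $w=w_0(c)\,e^{-\nu E_{\rm rad}}$ with $\nu E\gg1$, Eq. (4) becomes

$$
\{N,C,D\}=\frac{\alpha^2}{2s}\int d\Omega\;w_0\sum_{j=1}^3\Big\{|\hat A_j|^2,\;S_j\hat A_j^*,\;S_j^2|F|^2e^{B(\nu)}\Big\},\qquad
\hat A_j=\mathcal A_j\,\frac{F^*}{F}\,e^{B(\nu)+X(\nu)} .\tag{17}
$$

Thus no two-loop amplitude containing the resonance is required. The non-resonant two-loop amplitude is known [19]. We now give its massive part explicitly.

The $\gamma\gamma$ and $\gamma Z$ boxes [20], folded with $\rho$ as in [21,22], give the $s$-channel part of $\mathcal A_1$ as $u/s$ times

$$
d(s)\Big\{1+2F_\gamma(s)+\frac\alpha\pi\Big[\ln\frac tu\,\ln\frac{\mu^2}{-s}+G(s,t)\Big]\Big\}+2F_\rho(s)+I(s,t).\tag{18}
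$$

The functions appearing here are

$$
G(s,t)=\frac{s}{2(s+t)}\ln\frac ts-\frac{s(s+2t)}{4(s+t)^2}\Big(\ln^2\frac ts+\pi^2\Big),
$$

$$
I(s,t)=\frac\alpha\pi\int\frac{d\lambda^2\rho\;s}{s-\lambda^2}\Big[\ln\frac tu\,\ln\frac{-s\lambda^2}{(\lambda^2-s)^2}+\mathrm{Li}_2\Big(1+\frac{\lambda^2}t\Big)-\mathrm{Li}_2\Big(1+\frac{\lambda^2}u\Big)+G_\lambda-G\Big],
$$

$$
G_\lambda=\frac{s-\lambda^2}{s+t}\Big\{\ln\frac{-t}{\lambda^2-s}+\frac{\lambda^2}s\ln\Big(1-\frac s{\lambda^2}\Big)+\frac{s+2t+\lambda^2}{s+t}\,\Psi\Big\},
$$

$$
\Psi=\ln\frac{-t}{\lambda^2}\ln\Big(1-\frac s{\lambda^2}\Big)+\mathrm{Li}_2\Big(\frac s{\lambda^2}\Big)+\mathrm{Li}_2\Big(1+\frac t{\lambda^2}\Big)-\zeta_2 .
$$

Logarithms of products are split into logarithms of $-s,-t,-u,\lambda^2,\lambda^2-s$, and each invariant carries $+i0$. The $t$-channel part follows from $s\leftrightarrow t$. For $\mathcal A_2$ the prefactor is $t/s$, and the box terms enter with $t\leftrightarrow u$ and the opposite sign.

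We multiply by the factors in Eq. (17), using Eq. (10) and $2\,\mathrm{Im}F_\gamma(s)=\alpha[\ln(s/\mu^2)-3/2]$. The photon mass cancels and we find

$$
\begin{aligned}
\frac{\hat A_1}{Z}={}&\frac us\Big\{d(s)\Big[1+\frac\alpha\pi\big(g+i\pi\Lambda_1+G(s,t)\big)\Big]+Y+2F_\rho(s)+I(s,t)\Big\}\\
&+\frac ut\Big\{d(t)\Big[1+\frac\alpha\pi\big(g+g_t+G(t,s)\big)\Big]+Y+2F_\rho(t)+I(t,s)\Big\},\\
\frac{\hat A_2}{Z}={}&\frac ts\Big\{d(s)\Big[1+\frac\alpha\pi\big(g+i\pi\Lambda_1-G(s,u)\big)\Big]+Y+2F_\rho(s)-I(s,u)\Big\},
\end{aligned}\tag{19}
$$

where

$$
Z=(e^{\gamma_E}\nu E)^{-\beta-2\alpha\Lambda_1/\pi},\qquad Y=B_\rho(\nu)+X_\rho(\nu)-2i\,\mathrm{Im}F_\rho(s),
$$

$$
g=\frac32L-2+\frac{\pi^2}3-\Lambda_2,\qquad
g_t=\frac32(\ln\chi+i\pi)+\ln\chi\,(\ln\bar\chi+i\pi)-\frac{\ln^2\chi+\pi^2}2 .
$$

Equation (19) contains all vacuum polarisation and soft-pair terms through $O(\alpha^2)$. Only the purely photonic two-loop term is not displayed.

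For a realistic selection one adds to Eq. (17) the hard-photon and hard-pair parts of Eq. (4). At this order their massive terms are tree-level integrals of the kind evaluated in [2]. They involve neither the resonance nor the beam spread.

We have made three checks.

*i)* At $\lambda^2\to s$, the full $\gamma Z$ box contained in Eq. (18) tends to $(\alpha/\pi)\{2\Lambda_1\ln[\mu\lambda/(\lambda^2-s)]+\Lambda_2\}$. This equals the result of integrating $-X_\gamma(i\tau)$ in Eq. (8), including the dilogarithms.

*ii)* For electron loops the $L^2$ terms cancel in $I(s,t)+X_e(\nu)$. The remaining term in $L$ is $\alpha L/3\pi$ times the one-loop initial–final correction, as the running of the coupling requires.

*iii)* The $O(\alpha)$ terms of Eq. (19) reproduce the coefficients of $\mathrm{Re}\,\Pi(s)$ and $\mathrm{Im}\,\Pi(s)$ in the reducible corrections of [22].

## 3. RESONANCE VS. CONTINUUM IN THE LUMINOSITY MEASUREMENT

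On the $J/\psi$ the last term of Eq. (3) is as large as the continuum. A per mille measurement based on event counting would need the resonance parameters and the beam profile to the same accuracy. Equation (3) allows this requirement to be avoided.

### 3.1. A charge-odd observable

The amplitude $\mathcal D(f)$ depends on $f$ through $\langle f|j^\mu|0\rangle$. Charge conjugation therefore gives $|\mathcal D(\bar f)|^2=|\mathcal D(f)|^2$ after the spin sum. Hence $D[w]=0$ to all orders whenever $w(\bar f)=-w(f)$.

Define $c=(\cos\theta_--\cos\theta_+)/2$, and impose any cuts that are symmetric in $e^+$ and $e^-$. Let $w_1$ and $w_2$ equal $\mathrm{sign}(c)$ in two windows of $|c|$ and vanish elsewhere. With $C_j=C[w_j]$, set

$$
w=w_1-b\,w_2,\qquad b=\mathrm{Re}\,(C_1/C_2).
$$

The number $b$ does not depend on the resonance or on the beam profile. Since $C[w]=iC_2\,\mathrm{Im}(C_1/C_2)$, Eq. (3) gives

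$$
\sigma[w]=N[w]-2\,\mathrm{Im}\Big(\frac{C_1}{C_2}\Big)\,\mathrm{Im}\big(\kappa\Phi\,C_2\big).\tag{20}
$$

The enhanced term has disappeared. The interference survives only through the difference of the phases in the two windows, which is $O(\alpha)$. This remainder is absent if Born angular distributions are used.

At $O(\alpha)$ the phase does not depend on the cuts on radiation, because spin-summed tree-level interferences are real. The term $\mathrm{Im}\,d(s)$ multiplies $\chi^2+\bar\chi^2$ and drops out of odd weights. For the rest, Eq. (19) gives

$$
\frac1\alpha\sum_jS_j\,\mathrm{Im}\hat A_j=(\chi^2+\bar\chi^2)\Lambda_1-\frac\chi2-\frac c2\ln(\chi\bar\chi)-\frac{1+\bar\chi}2\ln\chi-\frac{\bar\chi^2}\chi\Big(\frac32+\ln\chi\Big).
$$

We subtract the same expression at $-c$ and integrate over a window. In units of $\pi\alpha^2/s$, and omitting real $O(\alpha)$ corrections,

$$
C_j=-P_j-i\alpha\Big(Q_j-\frac32P_j\Big),\qquad N[w]=T_1-b\,T_2,\qquad b=\frac{P_1}{P_2}.
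$$

Here $P_j,T_j,Q_j$ are the increments over the window of

$$
P=-2\ln(1-c^2)-\frac{c^2}2,\qquad T=\frac{16c^2}{1-c^2}+4\ln(1-c^2),\qquad Q=-2q(\chi)-2q(\bar\chi)-\chi\bar\chi,
$$

$$
q(\chi)=-\frac12\ln^2\chi+\Big(2\chi-\frac54\chi^2+\frac43\chi^3\Big)\ln\chi-2\chi+\frac58\chi^2-\frac49\chi^3 .
$$

The $s$–$t$ interference of the continuum is proportional to $P_j$ and cancels in $N[w]$. Equation (20) becomes

$$
\frac{\sigma[w]}{N[w]}=1+2\alpha\,\frac{Q_1-bQ_2}{T_1-bT_2}\;\mathrm{Im}(\kappa\Phi).\tag{21}
$$

### 3.2. Numerical results

We choose the windows $0.6<|c|<0.8$ and $|c|<0.6$. Then

$$
(P_1,P_2)=(1.0107,\,0.7126),\quad (T_1,T_2)=(17.143,\,7.215),\quad (Q_1,Q_2)=(2.172,\,1.239),
$$

so that $b=1.418$, $N[w]=6.909$ and

$$
\sigma[w]/N[w]=1+8.8\times10^{-4}\;\mathrm{Im}(\kappa\Phi).\tag{22}
$$

For ordinary counting in $|c|<0.8$, the Born coefficients are $N=25.35$, $C=-1.024$ and $D=0.971$.

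Taking the modulus under the integral in Eq. (5), with a Gaussian spread and without the small pair terms, gives a bound valid for every $W$ in the resonance region:

$$
|\Phi|\le\frac{H}{\sigma_E}\,2^{-(1+\beta)/2}\,\Gamma\Big(\frac{1-\beta}2\Big)\Big(\frac{\sigma_E}{e^{\gamma_E}E}\Big)^{\beta}.\tag{23}
$$

It is nearly reached at the peak when $\Gamma\ll\sigma_E$. Table 1 collects the resulting bounds. All entries are direct evaluations of the formulae above.

**Table 1.** Largest resonance contributions relative to the continuum, with lowest-order coefficients and the bound (23). Resonance parameters are from [23], and the spreads are representative values.

| | $J/\psi$ | $\psi(2S)$ |
|---|---|---|
| $\Gamma$ (keV) | 92.6 | 293 |
| $\Gamma_{ee}$ (keV) | 5.53 | 2.33 |
| $\sigma_E$ (MeV) | 0.9 | 1.3 |
| Bound on $\lvert\kappa\Phi\rvert$ | 0.96 | 0.28 |
| Counting, $D$ term (per mille) | 900 | 35 |
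| Counting, $C$ term (per mille) | 78 | 23 |
| Two windows, Eq. (22) (per mille) | 0.84 | 0.25 |

At the $J/\psi$ the resonance contribution is reduced by three orders of magnitude. The remainder is calculable, and knowing $\kappa\Phi$ to 10% fixes it to better than $10^{-4}$.

Two further theoretical errors enter. A relative error $\epsilon$ in $b$ changes Eq. (22) by at most $2P_1|\kappa\Phi|\,\epsilon/N[w]=0.29\,|\kappa\Phi|\,\epsilon$. An accuracy of 0.3% in this non-resonant quantity is therefore sufficient for one per mille. The power corrections to Eq. (3) are of relative order $\beta\omega_0/\Delta$, and we estimate their effect at a few times $10^{-4}$ for $\Delta=100$ MeV. This last figure comes from power counting and is not a bound.

The observable also has an experimental cost. It requires charge identification and control of forward–backward efficiency differences. Its statistical error exceeds that of counting continuum events by a factor 4.3, which rises to about 6 on the $J/\psi$ peak.

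## 4. CONCLUSIONS

We have extended the NNLO massive corrections to Bhabha scattering to the narrow-resonance energies excluded in [2]. At leading power in $\omega_0/\Delta$, Eq. (3) separates the resonance and the beam profile from the event selection, to all orders in the resonance insertion. Equations (16)–(19) give the line shape and the virtual plus soft coefficients with their $O(\alpha^2)$ leptonic and hadronic terms. The two-window observable reduces the resonance contribution to a single calculable term, which at lowest order in the coefficients is below one per mille on both charmonium peaks.

We have not evaluated the hard-radiation integrals in Eq. (4) for the BES reference selections, nor compared them with BabaYaga@NLO. These non-resonant Monte Carlo integrals are the remaining input for a full error budget of a specific experiment. The first power correction to Eq. (3) would be needed to approach an accuracy of $10^{-4}$.
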